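# Near-optimal estimation of Lyapunov spectra from space-time data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to iterated logarithms, how accurately the Lyapunov spectrum of a noisy coupled map lattice can be estimated from $V$ space-time data points. Local linear fits, combined with a regularized determinant, give the integrated spectrum and the entropy density with an error of order $(\ln\ln V)^3/\ln V$. The bound is independent of the lattice size, requires no hyperbolicity or spectral gap, and holds when only a small subsystem is observed. No estimator has a worst-case error below order $1/\ln V$, even for lattices of logistic maps.

keywords: nonlinear time series analysis, spatio-temporal chaos, minimax estimation

&nbsp;

Spatially extended systems can have a number of positive Lyapunov exponents proportional to their size, which puts them beyond the reach of delay embeddings. Bünner and Hegger [1] avoided this difficulty by fitting a local model and multiplying the resulting banded Jacobians. For a coupled map lattice (CML) they found good numerical agreement with the true spectrum. They also found evidence for Grassberger's conjecture [2] that a subsystem characterizes the whole lattice. The method was developed further in [3], subsystem spectra were studied in [4], and reservoir computers were later used for the same task [5]. The support for these estimators is numerical. Limit theorems for Jacobian-based estimators [6] concern systems of fixed dimension, and so do the known moduli of continuity of Lyapunov exponents [7,8]. They do not say how an error in the fitted Jacobians affects the spectrum of a large lattice.

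In this paper we answer this question for a class of noisy CMLs. We keep the local fits of [1] and replace the matrix product by a regularized space-time determinant. We prove an error bound that is uniform in the lattice size, and show that no method improves its order by more than a factor $(\ln\ln V)^3$.

Several ingredients come from earlier work. The relation between space-time determinants and Lyapunov exponents is due to Deninger [9]. Clark [10] used the regularized operator for random neural networks, assuming that the regularization can be removed after the limit of large size. Our main step is a quantitative version of this interchange for lattices. It combines a technique of Anari and Oveis Gharan [11] for stable polynomials with an estimate in the spirit of Imry and Ma [12]. The lower bound rests on Daido's coupling sensitivity of chaos [13], which has been studied for lattices [14] and proved for products of $2\times2$ matrices [15]. We prove the size-uniform form that we need.

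We begin with the definitions. On a ring of $I\ge p=2m+1$ sites, $m\ge1$, consider

$$x^i_{n+1}=h(\vec v^{\,i}_n)+\sigma\xi^i_{n+1},\qquad h(\vec v^{\,i}_n)=\sum_{|j|\le m}f_j(x_n^{i+j}),\tag{1}$$

where $\vec v^{\,i}_n=(x_n^{i-m},\dots,x_n^{i+m})$. The $\xi^i_n$ are independent standard normal variables, $\sigma>0$, and the unknown functions $f_j$ have period one. Put $y=x \bmod 1$. Given the past, the $y^i_{n+1}$ are independent, with densities between two constants $\rho_\pm>0$ that depend only on $\sigma$. Hence there is a unique stationary state. It is ergodic and translation invariant, and we always work in it.

The Jacobian has the entries $J_n^{(i,i+j)}=f_j'(y_n^{i+j})$. Let $M_N=J_N\cdots J_1$, with singular values $\mathrm{sv}_k$ in decreasing order. The Lyapunov exponents are $\lambda_k=\lim N^{-1}\ln \mathrm{sv}_k(M_N)\in[-\infty,\infty)$. We estimate the integrated spectrum

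$$H(s)=\frac1I\sum_{k=1}^I\max(\lambda_k-s,0),\qquad |s|\le s_0,\tag{2}$$

for a fixed $s_0$. Its second derivative is the distribution of the exponents, and $H(0)$ is the entropy density of [1]. Moreover $(\lambda_1+\dots+\lambda_k)/I=\min_s[H(s)+ks/I]$, with the minimum at $s=\lambda_k$. Thus a uniform error bound for $H$ also bounds the error of these sums whenever $|\lambda_k|\le s_0$.

Fix $B\ge1$ and $0<\theta<1$. The class $\mathcal C$ consists of the models (1) with three properties.

**(A1)** The $f_j$ are Lipschitz. Both $|f_j|$ and $|f_j'|$, as well as the variation of $f_j'$ over a period, are at most $B$. We take $f_j'$ right-continuous.

**(A2)** Every nonzero $g$ in $\mathcal G=\mathrm{span}(1,f'_{-m},\dots,f'_m)$ satisfies $\int_0^1|g|^{-\theta}\le B(\sup|g|)^{-\theta}$.

**(A3)** Let $G$ depend on the $y_a$ in a finite set $U$ of space-time points, and change by at most 1 when one $y_a$ is changed. Then $\mathbb E\,e^{u(G-\mathbb EG)}\le e^{Bu^2|U|}$ for all real $u$.

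By the Remez inequality, (A2) holds for polynomials on $[0,1]$ and for trigonometric polynomials, with constants depending only on the degree. Critical points and singular Jacobians are allowed.

Property (A3) follows in a standard way from Dobrushin's condition (cf. [16]). Let $\alpha_j$ be the largest total variation distance between the laws of $y$ for two means that differ by at most the oscillation of $f_j$. Suppose $\alpha=\sum_j\alpha_j<1$. Reveal the $y_a$ in time order, and couple two futures optimally site by site. A discrepancy at $a$ produces one at $a'$ with probability at most $\Gamma(a,a')$, where $\Gamma$ is the sum of all powers of the one-step kernel $(\alpha_j)$. Its row and column sums equal $1/(1-\alpha)$. The martingale increments of $G$ therefore have ranges at most $(\Gamma 1_U)(a)$, whose squares sum to at most $|U|/(1-\alpha)^2$. Hoeffding's lemma gives (A3) with $B\ge 1/(8(1-\alpha)^2)$. Since $\alpha_j\le1-\rho_-$, this covers weak coupling at any noise level, and any coupling if the noise is strong enough.

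Now we describe the estimator. Let $W$ be the whole ring ($l=I$) or an arc of $l<I$ sites. Put $\Lambda=\{1,\dots,N\}\times W$ and $V=Nl$. The data are the pairs $(\vec v^{\,i}_n,x^i_{n+1})$ with $(n,i)\in\Lambda$. Set

$$\kappa=\frac1{3p+1},\qquad \beta=\begin{cases}1/N,& l=I,\\ 1/N+1/l,& l<I.\end{cases}$$

Divide $[0,1)^p$ into cubes of side $r=1/\lceil V^\kappa\rceil$. In each cube, fit $x^i_{n+1}$ by an affine function of $\vec v^{\,i}_n \bmod 1$ with least squares, pooling all positions and times as in [1]. Clip the slopes to $[-B,B]$, and set them to zero if the fit is singular. They form the rows $i\in W$ of estimated Jacobians $\hat J_n$.

Define the $V\times V$ matrix $D_\Lambda(s)$ by

$$(D_\Lambda w)_n=e^sw_n-J_{n-1}w_{n-1}\quad\text{on }\Lambda,\qquad w=0\ \text{ outside }\Lambda,$$

and let $\hat D_\Lambda(s)$ be the same matrix with $\hat J$ in place of $J$. The estimator is

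$$\hat H(s)=\frac1VF_t(\hat D_\Lambda(s))-s,\qquad F_t(D)=\frac12\ln\det(e^{-2t}+DD^T).\tag{3}$$

A block Cholesky factorization evaluates it in $O(Nl^3)$ operations for each $s$. Below, $C$ and $c$ are positive constants that depend only on $m,\sigma,\theta,B,s_0$, and never on $I$, $N$ or $l$.

**Theorem 1.** *For every model in $\mathcal C$, $|s|\le s_0$ and $t\ge2$,*

$$\Big|\frac1V\mathbb EF_t(D_\Lambda(s))-s-H(s)\Big|\le C\Big(\frac{(\ln t)^3}{t}+t\beta\Big).$$

**Theorem 2.** *Take $t=\max\{2,\min(\frac\kappa2\ln V,\beta^{-1/2})\}$. For every model in $\mathcal C$,*

$$\mathbb E\sup_{|s|\le s_0}|\hat H(s)-H(s)|\le C\,\frac{(\ln t)^3}{t}.$$

*In particular, suppose $V\ge3$, $N\ge\ln^2V$, and either $l=I$ or $l\ge\ln^2V$. Then the error is at most $C(\ln\ln V)^3/\ln V$.*

**Theorem 3.** *Let $B$ be large enough, depending on $m,\sigma,\theta$. For all $I,N,l$ with $V\ge2$, every estimator $\hat\eta$ based on the data satisfies*

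$$\sup_{\mathcal C}\ \mathbb E\,|\hat\eta-H(0)|\ge \frac c{\ln V}.$$

We need two lemmas. The first says that noise prevents a determinant from being much smaller than it could be made by changing a few sites.

**Lemma 1.** *Let $P$ be a function of the variables $y_a$, $a\in\{1,\dots,N\}\times\mathbb Z_I$. Suppose that $P$ lies in $\mathcal G$ as a function of each single $y_a$ with $a\in S$. Let $P_S^*$ be the supremum of $|P|$ over $y_S$, with the other variables fixed. Wherever $P^*_S>0$,*

$$\mathbb E\big[(P_S^*/|P|)^\theta\,\big|\,y_{S^c}\big]\le C^{|S|}.$$

*Proof.* Given time zero, the joint density is a product of factors between $\rho_-$ and $\rho_+$. Each variable enters at most $p+1$ of them. So the conditional density of $y_S$ is at most $C^{|S|}$. For any point $y_S^\circ$, integrating the variables one at a time with (A2) gives $\int|P|^{-\theta}dy_S\le B^{|S|}|P(y_S^\circ)|^{-\theta}$. Now optimize over $y_S^\circ$. ∎

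For a real matrix $D$ indexed by $\Lambda$, let $b=(R,R')$ be a pair of subsets of equal size $|b|$. Let $\Delta_b$ be the minor obtained by deleting the rows $R$ and the columns $R'$. The second lemma bounds an average of minors by principal minors.

**Lemma 2.** *Let $\langle\cdot\rangle$ be an average over pairs $b$ in which each point is as likely to lie in $R$ as in $R'$. For $\zeta>0$,*

$$\big\langle\ln(\zeta^{2|b|}\Delta_b^2)\big\rangle\le\zeta V+\ln\sum_{S\subset\Lambda}\zeta^{|S|}\Delta_{(S,S)}^2 .$$

*Proof.* We follow the method of [11]. A real polynomial is stable if it vanishes identically or has no zero with all variables in the open upper half-plane. We use three known facts [17,18]:

- The determinant of $\sum z_kA_k$ is stable if the $A_k$ are positive semidefinite.
- Stability is preserved by giving a variable a real value, and by differentiating in a direction with nonnegative components.
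- A stable polynomial $c_0+c_1X+c_2Y+c_3XY$ has $c_0c_3\le c_1c_2$.

For diagonal matrices $X$ and $Y$, the Cauchy–Binet formula gives the stable polynomial

$$q(X,Y)=\det(X+DYD^T)=\sum_b\Delta_b^2\prod_{a\in R}X_a\prod_{a\notin R'}Y_a.\tag{4}$$

Put $\mathrm{cap}(q)=\inf_{w>0}q(\zeta w,w/\zeta)\prod_a(\zeta/w_a)$. The expression under the infimum equals $\sum_b\zeta^{2|b|}\Delta_b^2\prod_Rw_a/\prod_{R'}w_a$, so it dominates each of these terms. Take logarithms and average. The $w_a$ cancel by hypothesis, so the left side of the lemma is at most $\ln\mathrm{cap}(q)$.

Fix all variables except $X_a,Y_a$ at positive values, and write $q=c_0+c_1X_a+c_2Y_a+c_3X_aY_a$. All $c_k\ge0$, and

$$\inf_{w_a>0}\frac{\zeta}{w_a}\,q(\zeta w_a,w_a/\zeta)=c_2+\zeta^2c_1+2\zeta\sqrt{c_0c_3}\le(1+\zeta)(c_2+\zeta c_1).$$

Thus $\mathrm{cap}(q)\le(1+\zeta)\,\mathrm{cap}(q')$, where $q'=(\partial_{Y_a}+\zeta\partial_{X_a})q|_{X_a=Y_a=0}$. This polynomial is again stable and multi-affine, with nonnegative coefficients. Eliminating all $V$ pairs in this way leaves $\sum_S\zeta^{|S|}\Delta^2_{(S,S)}$. ∎

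We also use two elementary bounds. For matrices of norm at most $C$, the quantity $F_t$ is the sum over the singular values of an increasing function with values in $[-t,C]$ and slope at most $e^t$. Interlacing and Mirsky's trace-norm inequality give

$$|F_t(D)-F_t(D')|\le Ct\,\mathrm{rank}(D-D'),\qquad |F_t(D)-F_t(D')|\le e^t\sum_{a,a'}|D_{aa'}-D'_{aa'}|.\tag{5}$$

*Proof of Theorem 1.* For bounded $t$ the claim is trivial, so let $t$ be large. In the first three steps $W$ is the whole ring and $N\ge2$. We close time periodically by setting $J_0w_0=J_Nw_N$, and call the resulting matrix $D$. With $z=e^s$ we have $\det D=\det(z^N-M_N)$.

Column $a$ of $D$ depends only on $y_a$, and its entries lie in $\mathcal G$. So Lemma 1 applies to every minor. We discard the minors that vanish identically. The others have integrable logarithms, by Lemma 1 with $S=\Lambda$.

*Step 1: translation averages of minors.* Since $\int_0^1f_j'=0$, the Lebesgue average of $\det D$ over $y_S$ is $z^{|S|}\Delta_{(S,S)}$. Lemma 1 therefore gives $\mathbb E|\Delta_{(S,S)}/\det D|^\theta\le C^{|S|}$. By Jensen's inequality and the subadditivity of $x^{\theta/2}$,

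$$\frac12\,\mathbb E\ln\sum_S\zeta^{|S|}\frac{\Delta^2_{(S,S)}}{(\det D)^2}\le\frac1\theta\ln\sum_S(C\zeta^{\theta/2})^{|S|}\le CV\zeta^{\theta/2}.$$

Let $\gamma$ run uniformly over the translations of the torus $\mathbb Z_N\times\mathbb Z_I$. For any fixed $b$, the pairs $\gamma b$ satisfy the hypothesis of Lemma 2. Hence, for $\zeta<1$,

$$\big\langle\mathbb E\ln|\Delta_{\gamma b}|\big\rangle\le\mathbb E\ln|\det D|+|b|\ln(1/\zeta)+CV\zeta^{\theta/2}.\tag{6}$$

*Step 2: a single minor.* For $L>0$ put

$$\phi_b=\max_S\big[\ln(\Delta_b)^*_S-L|S|\big].$$

This is the supremum over all $y'$ of $\ln|\Delta_b(y')|$ minus $L$ times the Hamming distance from $y$ to $y'$. So $\phi_b\ge\ln|\Delta_b|$, and $\phi_b$ changes by at most $L$ when one variable is changed. By Lemma 1,

$$\mathbb E(\phi_b-\ln|\Delta_b|)\le\frac1\theta\ln\sum_S(Ce^{-\theta L})^{|S|}\le CVe^{-\theta L}.\tag{7}$$

The density of $y$ on $\Lambda$ is within a factor $C^I$ of the cyclic product of $N$ transition densities, which is translation invariant. Hence the law of $\gamma y$ has density at most $C^I$ relative to that of $y$. Also $\phi_b(y)=\phi_{\gamma b}(\gamma y)$. Jensen's inequality and (A3) give, for $u>0$,

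$$\mathbb E\phi_b\le\frac1u\ln\big(C^I\,\mathbb Ee^{u\phi_{\gamma b}}\big)\le\mathbb E\phi_{\gamma b}+\frac{CI}u+BuL^2V.$$

Averaging over $\gamma$ and using (6) and (7), we obtain

$$\mathbb E\phi_b\le\mathbb E\ln|\det D|+|b|\ln(1/\zeta)+CV(\zeta^{\theta/2}+e^{-\theta L}+uL^2)+\frac{CI}u.\tag{8}$$

*Step 3: all minors together.* By (4), $e^{2F_t(D)}=\sum_be^{-2t|b|}\Delta_b^2$. For $u\le2$ the $\ell^2$ norm is at most the $\ell^u$ norm. With Jensen's inequality and (A3), this yields

$$\mathbb EF_t(D)\le\frac1u\ln\sum_b\exp\big(-ut|b|+u\mathbb E\phi_b+Bu^2L^2V\big).$$

Insert (8) and choose

$$\zeta=t^{-2/\theta},\qquad L=\theta^{-1}\ln t,\qquad u=8\ln t/t.$$

For large $t$ we have $\ln(1/\zeta)\le t/2$. The remaining sum is at most

$$\sum_be^{-ut|b|/2}\le(1+e^{-ut/4})^{2V}\le e^{2V/t^2}.$$

Therefore

$$\mathbb EF_t(D)\le\mathbb E\ln|\det D|+CV\frac{(\ln t)^3}t+CIt.\tag{9}$$

Put $\Pi_N=\prod_k(z^N+\mathrm{sv}_k(M_N))$. Expansion in principal minors gives $|\det D|\le\Pi_N$. Conversely, choose an orthogonal $O$ with $OM_N=-(M_N^TM_N)^{1/2}$. Replacing $J_N$ by $OJ_N$ changes $D$ by rank at most $I$ and makes its determinant equal to $\Pi_N$. Since $F_t\ge\ln|\det|$, the first bound in (5) gives $F_t(D)\ge\ln\Pi_N-CIt$.

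By bounded convergence, $(NI)^{-1}\mathbb E\ln\Pi_N\to s+H(s)$. So every limit point $F_\infty$ of $(NI)^{-1}\mathbb EF_t(D)$, as $N\to\infty$, satisfies

$$0\le F_\infty-s-H(s)\le C(\ln t)^3/t.\tag{10}$$

*Step 4: finite windows.* Write $\Phi(N,l)=\mathbb EF_t(D_\Lambda)$. Cutting a window in two changes the matrix by rank at most $I$ for a cut in time, and at most $4mN$ for a cut in space. Closing time periodically changes it by rank at most $I$. By (5), $\Phi(N,I)$ is additive in $N$ up to $CtI$. Hence $F_\infty$ is a true limit, and $|\Phi(N,I)/(NI)-F_\infty|\le Ct/N$.

Likewise $\psi(l)=\Phi(N,l)-l\,\Phi(N,I)/I$ is additive on $\{1,\dots,I\}$ up to $E=CtN$, and $\psi(I)=0$. Suppose $|\psi|$ attains its maximum $\psi^*$ at $l_0<I$. The smaller number $l_1$ of $l_0$ and $I-l_0$ has $|\psi(l_1)|\ge\psi^*-E$. Then $\psi^*\ge|\psi(2l_1)|\ge2\psi^*-3E$, so $\psi^*\le3E$.

Thus $|\Phi(N,l)/V-F_\infty|\le Ct\beta$, and (10) completes the proof. ∎

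*Proof of Theorem 2.* The case $t=2$ is trivial, so we assume $t>2$. We first show that

$$\mathbb E\sum_{a,a'}|\hat D_{aa'}-D_{aa'}|\le CV^{1-\kappa},\tag{11}$$

where $D=D_\Lambda$ and $\hat D=\hat D_\Lambda$.

In a cube $Q$ with centre $\vec v_Q$, use the regressors $\chi=(1,(\vec v-\vec v_Q)/r)$. The density of $\vec v^{\,i}_n \bmod 1$ lies between $\rho_-^p$ and $\rho_+^p$. So the expected Gram matrix $\sum\chi\chi^T$ has its eigenvalues between $cVr^p$ and $CVr^p$. By (A3), its entries have variance at most $CV$. By Chebyshev's inequality, the actual Gram matrices of all $r^{-p}$ cubes obey eigenvalue bounds of the same form, except with probability $C/(Vr^{3p})\le CV^{-\kappa}$. Because of the clipping, this exceptional event contributes at most $CV^{1-\kappa}$.

Let $\omega_Q$ be the oscillation of $\nabla h$ on $Q$. By (A1), $r^p\sum_Q\omega_Q\le Cr$. The noise term $Z_Q=\sum\chi\,\xi^i_{n+1}$ is a sum of orthogonal terms, so $\mathbb E|Z_Q|\le C(Vr^p)^{1/2}$. On $Q$ the function $h$ is within $Cr\omega_Q$ of its linearization at $\vec v_Q$. Off the exceptional event, the slope error at each point of $Q$ is therefore at most $C\omega_Q+C|Z_Q|/(Vr^{p+1})$. Each cube then contains at most $CVr^p$ points. Summing gives $CV[r+(Vr^{p+2})^{-1/2}]\le CV^{1-\kappa}$, which proves (11).

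The matrix $\hat D-D$ does not depend on $s$. By (5) and (11), replacing $\hat D$ by $D$ in (3) costs at most $Ce^tV^{-\kappa}\le Ce^{-t}$ in expectation, uniformly in $s$.

Changing one $y_a$ changes one column of $D$, and hence changes $F_t(D)$ by at most $Ct$. So $F_t(D)/V$ is sub-Gaussian with scale $Ct/\sqrt V$. It is also $Ce^t$-Lipschitz in $s$. A grid of spacing $e^{-2t}$ gives

$$\mathbb E\sup_s\frac{|F_t(D)-\mathbb EF_t(D)|}V\le Ct\sqrt{t/V}+Ce^{-t}\le \frac Ct.$$

Finally $t\beta\le1/t$, and Theorem 1 applies. ∎

We now turn to the lower bound. It arises for the lattice of logistic maps used in [1], with noise added:

$$f_0=(1-2\epsilon)f,\qquad f_{\pm1}=\epsilon f,\qquad f(x)=\mu x(1-x)\ \text{ on }[0,1).\tag{12}$$

The function $f$ is continued periodically, and the other $f_j$ vanish. Here $\mathcal G$ consists of the affine functions on $[0,1)$. For fixed $\mu>0$ and small $\epsilon$, these models belong to $\mathcal C$ when $B$ is large, uniformly in $\epsilon$ and $I$. At $\epsilon=0$ all exponents equal $\lambda=\mathbb E\ln|f'|$, so $H_0(\lambda)=0$.

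**Proposition.** *There are $c,\epsilon_0>0$, depending only on $\mu$ and $\sigma$, such that for all $I\ge3$ and $0<\epsilon\le\epsilon_0$,*

$$H_\epsilon(\lambda)\ge \frac{c}{\ln(1/\epsilon)}.$$

*Proof.* Put $\tau=\ln(1/\epsilon)$. We bound the growth of a minor of $M_N$ that follows, in each of many pairs of neighbouring sites, the site that is expanding faster.

*Comparison with the uncoupled lattice.* Couple the stationary lattices with parameters $\epsilon$ and $0$ optimally, site by site, starting in the distant past. If they agree at a site, the next Gaussian means there differ by at most $C\epsilon$. In any case the means differ by at most $C$. The disagreement probability thus satisfies $\pi_{n+1}\le(1-c)\pi_n+C\epsilon$. So we may arrange that

$$\mathbb P(\text{the two values of }x_n^i\text{ differ})\le C\epsilon.\tag{13}$$

For a single uncoupled map with transition operator $\mathcal P$, put $g=\ln|f'|-\lambda$. The function $\mathcal Pg$ is bounded and has mean zero. By Doeblin's condition, $k_g=\sum_{n\ge1}\mathcal P^ng$ is bounded. Up to a bounded error, a sum of consecutive $g(y_n)$ equals the sum of the martingale differences

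$$d_n=(g+k_g)(y_n)-k_g(y_{n-1}).$$

The conditional means of $e^{|d_n|/2}$ are uniformly bounded. The conditional variances are bounded below, because the transition density is at least $\rho_-$ and $g+k_g$ is not constant. Consequently:

(a) A sum of at most $2\tau^{3/2}$ consecutive terms $g(y_n)$ exceeds $\tau/4$ in modulus with probability at most $Ce^{-c\sqrt\tau}$. This is Bernstein's inequality.

(b) For large $T$, a sum of $T$ consecutive terms has second moment at least $cT$ and fourth moment at most $CT^2$. By Hölder's inequality, its mean modulus is at least $c\sqrt T$.

*Choice of the minor.* If $I>2\tau^2$, mark cut sites at spacings between $\tau^2/2$ and $2\tau^2$. They divide the ring into segments. Otherwise the ring is a single segment without cuts. Inside the segments choose $k\ge I/6$ disjoint triples of consecutive uncut sites, at least one in each segment. Call the first two sites of each triple active.

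Divide time into blocks of length $T_0=\lceil\tau^{3/2}\rceil$. Group the blocks into periods of length $T\in[A\tau^2,2A\tau^2]$, where the constant $A$ is fixed below. Let $N$ be a multiple of $T$. Let $Z$ be the set of space-time points at a cut site, or at the first or last time of a block. Then $|Z|\le CNI/T_0$.

In each period, let $X^i$ be the sum of $g(y^i_n)$ over the times with $(n,i)\notin Z$. Let $S$ contain, from each triple, the active site with the larger $X^i$. These sets depend only on variables outside $Z$. Let $P$ be the minor of $M_N$ whose columns are the set $S$ of the first period and whose rows are that of the last.

Write $J_n=KA_n$, where $K$ is the coupling matrix and $A_n=\mathrm{diag}\,f'(y_n^i)$. By Cauchy–Binet, $P$ is multi-affine in the $f'(y_a)$, $a\in Z$. Take the monomial that contains exactly the sites of the current $S$ at the first and last time of each block, and no cut site. Its coefficient is

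$$P_0=\prod_{\rm blocks}\det K[S',S]\,\det G[S,S],\qquad G=KA_{T_0-1}K\cdots A_2K.$$

Here $S'$ is the set of the next block, with $S'=S$ for the last one. Times are counted within the block, and the $A_n$ are set to zero at the cut sites. Interpolation at $f'=\pm\mu/2$ gives $|P_0|\le C^{|Z|}P_Z^*$. By Lemma 1, applied conditionally on the variables outside $Z$,

$$\mathbb E\ln|P|\ge\mathbb E\ln|P_0|-CNI/T_0.\tag{14}$$

Active sites in different triples are not neighbours, so $K[S',S]$ is diagonal. Its entries are $\epsilon$ or $1-2\epsilon\ge1/2$, and $\epsilon$ occurs only at the end of a period. These factors contribute at least $-kN(\tau/T+1/T_0)$ to $\ln|P_0|$.

*The factors $G$.* The determinant of $G[S,S]$ factorizes over the segments. Consider one segment during one period. Call it good if the two coupled fields agree there, and if every sum of $g$ at one site over an interval within a block has modulus at most $\tau/4$. By (13) and (a), it is bad with probability at most $e^{-c\sqrt\tau}$ for large $\tau$.

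Expand $G$ in lattice paths. At most $(2T_0)^\nu$ paths from a given site have $\nu$ jumps. On the good event, each has weight at most $(2\epsilon)^\nu e^{(\nu+2)\tau/4}$ relative to the straight path from that site, in modulus. The paths with jumps therefore have total relative weight at most

$$\sum_{\nu\ge1}(4T_0\epsilon)^\nu e^{(\nu+2)\tau/4}\le8T_0e^{-\tau/4}.$$

So $G[S,S]$ is the diagonal matrix of straight-path weights, multiplied by a matrix within $8T_0e^{-\tau/4}$ of the identity in the $\ell^1$ operator norm. The segment has at most $2\tau^2$ sites. For large $\tau$, its factor in each block thus satisfies

$$\ln|\det G[S,S]|\ge\sum_{i\in S}\sum_{n=2}^{T_0-1}\ln|f'(y_n^i)|-1.$$

The bad event is negligible. For each fixed $S$, this factor is multi-affine in at most $2\tau^2T_0$ multipliers. It contains the straight-path monomial with coefficient $(1-2\epsilon)^{(T_0-1)|S|}$. Lemma 1 and a sum over the at most $2^{2\tau^2}$ choices of $S$ give $\mathbb E\max_S|\det G[S,S]|^{-\theta}\le e^{C\tau^4}$. Hence the negative part of the logarithm has an $L^2$ norm polynomial in $\tau$. So do the $X^i$ of the uncoupled field. By Cauchy–Schwarz, the bad event changes our lower bound for the segment and period by $o(1)$.

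For the uncoupled field, the sums $X,X'$ at the two active sites are independent and centred. They omit only $2T/T_0=o(\sqrt T)$ terms of the period. By (b),

$$\mathbb E\max(X,X')=\tfrac12\mathbb E|X-X'|\ge\tfrac12\mathbb E|X|\ge c_1\sqrt T,$$

where $c_1$ does not depend on $A$ once $\tau$ is large. Collecting the terms in (14),

$$\frac1{kN}\mathbb E\ln|P|\ge\lambda+\frac{c_1}{\sqrt T}-\frac\tau T-\frac C{T_0}.$$

Take $A=4/c_1^2$. The right side is then at least $\lambda+1/(2A\tau)-C\tau^{-3/2}$.

The modulus of $P$ is at most the product of the $k$ largest singular values of $M_N$. Letting $N\to\infty$ gives $\sum_{j\le k}(\lambda_j-\lambda)\ge ck/\tau$. Since $k\ge I/6$, the claim follows. ∎

*Proof of Theorem 3.* For the uncoupled map, $\lambda=\ln\mu+\mathbb E\ln|1-2y|$. The last term lies in $[-\rho_+,0]$. It is continuous in $\mu$, since the stationary density is bounded by $\rho_+$ and, by the coupling used for (13), is continuous in total variation. So we can choose $\mu$ with $\lambda=0$.

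Compare the models (12) with couplings $0$ and $\epsilon=c/V$. The data involve at most $2pV$ values. By (13), their laws are within total variation distance $1/2$ if $c$ is small. By the Proposition, the two entropy densities differ by some $d\ge c/\ln V$. The two expected errors of any estimator sum to at least $d$ times the overlap of the two laws, and hence to at least $d/2$. ∎

Next we comment on subsystems. Theorem 2 shows that a window of about $\ln^2N$ sites suffices for the entire ring, however large the ring is. This gives a rigorous form of the idea of [1,2] that a small subsystem characterizes the whole lattice.

The regularization is essential for this. Take $f_{-1}=f$ and all other $f_j=0$, with $\mu$ so large that $\lambda>0$. This model satisfies Dobrushin's condition. It consists of independent maps in a moving frame, so every exponent of the ring equals $\lambda$. But the Jacobian restricted to an arc is strictly triangular, and all subsystem exponents are $-\infty$. The subsystem method of [1] then returns zero entropy for every $l<I$, even with exact Jacobians, whereas (3) converges to the correct value. This is the familiar effect of a convective instability [19].

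Theorem 1 also gives a modulus of continuity that does not depend on the dimension. Let two models in $\mathcal C$ satisfy

$$\sum_j\big(\|f_j-\tilde f_j\|_\infty+\|f_j'-\tilde f_j'\|_{L^1}\big)\le\delta$$

with $\delta$ small, and let the first have Dobrushin constant $\alpha<1$. The site-by-site coupling has disagreement probability at most $C\delta/(1-\alpha)$. By (5), the two values of $\mathbb EF_t/V$ differ by at most $Ce^t\delta/(1-\alpha)$. Taking $l=I$, $N\to\infty$ and $t=\frac12\ln(1/\delta)$ yields

$$\sup_{|s|\le s_0}|H(s)-\tilde H(s)|\le\frac C{1-\alpha}\,\frac{(\ln\ln(1/\delta))^3}{\ln(1/\delta)}.$$

By the Proposition, the power of $\ln(1/\delta)$ cannot be improved.

We close with the limits of these results. A factor $(\ln\ln V)^3$ remains between Theorems 2 and 3, and we do not know whether it can be removed. The lower bound is a worst case over the class and comes from nearly uncoupled lattices. It does not exclude faster convergence at a fixed nonzero coupling, such as the couplings tested in [1]. The upper bound uses dynamical noise, the additive form of $h$, and the concentration property (A3). Deterministic lattices, measurement noise and systems with several components are not covered.

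**References**

[1] M. J. Bünner, R. Hegger, Phys. Lett. A 258 (1999) 25.

[2] P. Grassberger, Phys. Scr. 40 (1989) 346.

[3] R. Carretero-González, S. Ørstavik, J. Stark, arXiv:nlin/0004010.

[4] R. Carretero-González et al., arXiv:chao-dyn/9807038.

[5] J. Pathak, Z. Lu, B. R. Hunt, M. Girvan, E. Ott, Chaos 27 (2017) 121102.

[6] Y.-J. Whang, O. Linton, J. Econometrics 91 (1999) 1.

[7] E. Y. Tall, M. Viana, Trans. Amer. Math. Soc. 373 (2020) 1343.

[8] Y. Liu, M. Viana, arXiv:2605.16718; E. Y. Tall, arXiv:2608.22157.

[9] C. Deninger, arXiv:0712.0667.

[10] D. G. Clark, arXiv:2610.12426.

[11] N. Anari, S. Oveis Gharan, arXiv:1702.02937.

[12] Y. Imry, S.-k. Ma, Phys. Rev. Lett. 35 (1975) 1399.

[13] H. Daido, Prog. Theor. Phys. 72 (1984) 853.

[14] F. Cecconi, A. Politi, arXiv:chao-dyn/9901014.

[15] G. Giacomin, R. L. Greenblatt, arXiv:2105.00018; J. De Moor, C. Sadel, H. Schulz-Baldes, arXiv:2411.11063.

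[16] C. Külske, Commun. Math. Phys. 239 (2003) 29.

[17] D. G. Wagner, Bull. Amer. Math. Soc. 48 (2011) 53.

[18] P. Brändén, Adv. Math. 216 (2007) 302, Theorem 5.6.

[19] R. J. Deissler, K. Kaneko, Phys. Lett. A 119 (1987) 397.
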